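# Local Computation of Differential Bisimulations in Quasi-Linear Time with Nearly Optimal Exploration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bacci et al. gave a local algorithm for bisimulations of polynomial differential equations. Its time bound is quartic in the number of monomials of the whole system, and it may read almost all equations when five would suffice. For constraints given by an initial partition, we solve the same problem in time quasi-linear in the part of the system that is read. If an equivalence can be proved from $w$ equations, and each monomial has at most $h$ variables, our algorithm reads $O((h+1)^{w-2})$ equations, whatever the size of the system and the length of its equations. Every algorithm needs $\Omega(h^{w-2})$ in the worst case. For arbitrary negative constraints, we find an equivalence that respects them by reading $(D+1)^{O(w)}$ equations, where $D$ is the degree. This is optimal up to the constant in the exponent.

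## I. Introduction

Differential equivalences compare and reduce systems of ordinary differential equations (ODEs) by merging variables. A *backward differential equivalence* (BDE) merges variables whose solutions stay equal if they start equal. A *forward differential equivalence* (FDE) gives a closed system for the sums over its classes [2], [3]. Partition refinement computes the largest such equivalence, but it needs the entire system.

Bacci, Bacci, Larsen, Tribastone, Tschaikowski and Vandin [1] proposed a local alternative. Their procedure FindBDB receives query pairs and a set $C$ of forbidden pairs. It decides which query pairs belong to a *backward differential bisimulation* (BDB) disjoint from $C$. Their main result [1, Theorems 7 and 8] is that this takes time $O(|\mathbf M_f|^4(k^2+h^2))$. Here $\mathbf M_f$ is the set of monomials of the system, $k$ bounds the number of monomials in an equation, and $h$ bounds the number of variables in a monomial. The forward version takes time $O(|X|^7|\mathbf M_f|)$, where $X$ is the set of variables [1, Theorem 10].

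Both bounds refer to the whole system, and the savings from locality are shown by examples and experiments. Moreover, the equivalence generated by a BDB can contain a forbidden pair even when the BDB does not [1, Remark 3].

We make locality part of the theorem. Let $w$ be the least number of variables that an equivalence must merge in order to relate a query pair while respecting the constraints. Let $s$ be the total size of the input that is read. For a single query pair, our results are as follows.

| Problem | Time | Reads to prove the pair | Lower bound on reads |
|---|---|---|---|
| Backward, initial partition | $O(s\log^3 s)$ | $8(h+1)^{w-2}$ | $\Omega(h^{w-2})$ |
| Forward, initial partition | $O(s\log^3 s)$ | $2^{w+1}$ | $\Omega(2^{w/3})$ |
| BDE avoiding any $C$, degree $D$ | $w!\,h^w\,\mathrm{poly}(w,k,h)$ | $(2(D+2)^3)^w$ | $\Omega(D^{w-2}+2^{w/3})$ |

The first two rows include $C=\emptyset$, and these algorithms are not told $w$. In the first row $s=O(|X|kh)$ even if everything is read. The problem in the last row is NP-complete. For BDBs under arbitrary constraints, we also lower the exponent 4 of [1] to $2+\varepsilon$ on polynomially bounded integer data.

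The main idea is that a failed attempt to prove an equivalence within a set $S$ of variables can be explained by fewer than $|S|$ monomials. Every successful proof must use a new variable from one of them.

*Further related work.* Global quasi-linear refinement is available from the generic algorithm of Wißmann et al. [4], so our contribution concerns local computation. We use Hopcroft's smaller-half rule [5] in synchronous rounds, as in [6]. We also use the observation behind Bondy's theorem [7] that $j$ distinct vectors are separated by $j-1$ coordinates.

Schweitzer [8] uses a bounded search to find graph automorphisms of small support. Our search for constrained equivalences is similar in spirit, and its analysis adapts the linear independence argument of Rónyai, Babai and Ganapathy [9]. One of our gadgets is modelled on that of Cai, Fürer and Immerman [10].

Later work treats approximate comparison of linear systems [11] and local fixed-point computation guided by oracles [12]. Boreale [13] computes more general invariants using polynomial ideals. We know of no earlier bound on the exploration needed for differential equivalences in terms of the smallest witness.

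*Synopsis.* Section II fixes the model. Section III shows how refinement identifies the equations to read next. Section IV presents the local algorithm and the lower bounds. Section V treats arbitrary constraints. Proofs are in the Appendix.

## II. Preliminaries

*Notation.* Let $E$ be an equivalence on a finite set $X$ of variables. Its *carrier* $\mathrm{car}(E)$ is the union of its non-singleton classes. For $S\subseteq X$, put $E|_S=(E\cap(S\times S))\cup\mathrm{id}$. For a real polynomial $p$, let $p/E$ be the result of replacing each variable by a fixed representative of its class. Write $p\equiv_E p'$ if $p/E=p'/E$. This congruence persists when $E$ is enlarged.

*Polynomial vector fields.* A field $f$ assigns to each $x\in X$ a polynomial $f_x$, called its *equation* and given as a list of terms. Besides $k$ and $h$, we use a bound $D$ on the degree and a bound $\Delta\ge2$ on the number of variables in one equation. We take $1\le h\le D$. The *size* of an equation is one plus its number of terms plus its number of variable occurrences. An equivalence $E$ is a BDE if and only if $f_x\equiv_E f_y$ for all $(x,y)\in E$.

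**Example 1.** Let $Z=z_1+\dots+z_n$ and
$$f_x=f_a=xZ+ab+xy,\qquad f_y=yZ+ax+by .$$
Whatever the equations of $b,z_1,\dots,z_n$ are, merging $x$, $y$ and $a$ gives a BDE.

*Bisimulations and constraints.* We recall the definitions of [1]. A relation $R\subseteq X\times X$ *couples* two monomials if their exponent vectors are the marginals of a nonnegative matrix supported in $R$. Write $p=p^+-p^-$ for the decomposition of a polynomial by signs. Then $(x,y)\in\mathcal B(R)$ if the coefficient vectors of $f_x^++f_y^-$ and $f_y^++f_x^-$ are the marginals of a nonnegative matrix supported on pairs of monomials coupled by $R$.

A BDB is a relation with $R\subseteq\mathcal B(R)$. The greatest BDB disjoint from $C$ is denoted by $\mathrm{gfp}(\mathcal B_C)$. Every BDE is a BDB, and the equivalence closure of a BDB is a BDE [1, Theorem 3].

Call a relation *admissible* if it is disjoint from $C$. Until Section V, the constraints come from an initial partition: each variable has a known label, and $C$ consists of the pairs with different labels. Then $\mathrm{gfp}(\mathcal B_C)$ is the greatest admissible BDE, which we write as $\sim$. It is the limit of the chain
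$$E_0=(X\times X)\setminus C,\qquad E_{i+1}=\{(u,v)\in E_i\mid f_u\equiv_{E_i}f_v\}.$$

*Local algorithms.* An algorithm obtains $f_x$ by *reading* $x$, and keeps the equations it has read. Names, labels and numbers occupy one word each. Arithmetic, comparisons and membership tests in $C$ have unit cost. An equivalence is output by listing its non-singleton classes. We assume that query pairs consist of distinct variables with equal labels, since other pairs need no reading.

**Definition 1 (Certificate).** A set $V\subseteq X$ is a *certificate* for $(x,y)$ if all polynomial fields on $X$ that agree with $f$ on $V$ give the same answer to whether $x\sim y$. Let $w(x,y)$ be the least size of a certificate.

Every correct deterministic algorithm reads a certificate. Thus $w(x,y)$ is a lower bound even for an algorithm tailored to $f$.

**Lemma 1.**

1. If $x\sim y$, then $w(x,y)$ is the least carrier size of an admissible BDE containing $(x,y)$.
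2. If $x\not\sim y$, then $w(x,y)\ge2$ and $(x,y)\notin E_{w(x,y)-1}$.

## III. Leading Monomials and Refinement

Fix a set $S$ of variables that have been read. Factor each monomial as $m=m^{\rm in}m^{\rm out}$, where $m^{\rm in}$ collects the variables in $S$. The *height* of $m$ is the degree of its outside part $m^{\rm out}$.

**Lemma 2.** Let $P$ and $E$ be equivalences with $\mathrm{car}(P)\subseteq S$ and $E|_S\subseteq P$. Suppose that $p\equiv_E0$ and $p\not\equiv_P0$. If $m$ has maximal height among the monomials of $p/P$, then some variable of $m^{\rm out}$ belongs to $\mathrm{car}(E)$.

**Example 2.** In Example 1, let $S=\{x,y\}$ and let $P$ merge $x$ and $y$. Then $(f_x-f_y)/P=(a-x)(b-x)$, whose highest monomial is $ab$. So every BDE relating $x$ and $y$ has $a$ or $b$ in its carrier.

Algorithm 1 refines $S$ while keeping all other variables in singleton classes. It records one monomial for each additional class that it creates.

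**Algorithm 1: Refine$(S)$**

1. Set $P\leftarrow E_0|_S$ and $T\leftarrow\emptyset$.
2. Let $P'=\{(u,v)\in P\mid f_u\equiv_P f_v\}$. If $P'=P$, return $(P,T)$.
3. List the monomials by non-increasing height, breaking ties arbitrarily.
4. For each class of $P$, sort its distinct polynomials $f_u/P$ lexicographically by their coefficient vectors. For each two neighbours in this order, take the first monomial $m$ on which they differ, and add the variables of $m^{\rm out}$ to $T$.
5. Set $P\leftarrow P'$ and go to line 2.

**Theorem 1.** For nonempty $S$, Refine$(S)$ returns $(P,T)$ such that:

1. $T\cap S=\emptyset$ and $|T|\le h(|S|-1)$;
2. every admissible BDE $E$ with $\mathrm{car}(E)\cap T=\emptyset$ satisfies $E|_S\subseteq P$;
3. $P$ is the greatest admissible BDE with carrier in $S$.

It can be implemented in time $O(s\log^2s)$, where $s$ is the total size of the equations of $S$.

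## IV. Local Algorithm

Let $q$ be the number of variables in *Query*. Draw an edge from each variable $u$ to every variable of $f_u$. The *cone* is the set of variables reachable from the query variables, and $B_r$ is the set of those within distance $r$. Thus $|B_r|\le2q\Delta^r$.

**Lemma 3.** The query pairs that belong to $E_{r+1}$ can be found from the equations of $B_r$ in time $O((s+|\mathit{Query}|)\log^2s)$, where $s$ is the total size of these equations.

Algorithm 2 runs two explorations under a common budget $t$. The set $S$ follows the monomials recorded by Refine and looks for proofs. The set $B$ grows breadth-first and supplies refutations.

**Algorithm 2: Local$(f,\mathit{Query},C)$**

1. Set $S\leftarrow\emptyset$ and $t\leftarrow q$. Let $T$ be the set of query variables.
2. If $|S\cup T|\le t$, set $S\leftarrow S\cup T$ and let $T$ be the second output of Refine$(S)$.
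3. Let $B$ consist of the first $t$ variables of the cone in a fixed breadth-first order, or of all of them if there are fewer.
4. Let $P$ be the first output of Refine$(S\cup B)$. If $B$ is the cone, return $P$.
5. Let $r$ be maximal with $B_r\subseteq B$. If every query pair in $E_{r+1}$ belongs to $P$, return $P$.
6. Set $t\leftarrow2t$ and go to line 2.

It meets the specification of FindBDB.

**Theorem 2.** Algorithm 2 terminates and returns an admissible BDE $P$. A query pair belongs to $P$ if and only if it belongs to $\mathrm{gfp}(\mathcal B_C)$.

Our main result bounds its cost. Let $w^+$ be the largest value of $w(x,y)$ over the query pairs with $x\sim y$. Let $w^-$ be the largest value over the remaining query pairs.

**Theorem 3.** Algorithm 2 reads only variables of the cone, and it reads at most
$$\max\{\,4q(h+1)^{w^+-2},\ 8q\Delta^{w^--2}\,\}$$
of them, where a term is omitted if there is no pair of its kind. It runs in time $O((s+|\mathit{Query}|)\log^3s)$, where $s$ is the total size of the equations read.

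**Example 3.** On Example 1 with query $(x,y)$ and $C=\emptyset$, the algorithm stops at budget 4 with $S=\{x,y,a,b\}$. It reads at most six equations, although $|B_1|=n+4$.

### A. Forward differential equivalence

Write the Jacobian of $f$ as $\sum_\mu\mu J_\mu$, with distinct monomials $\mu$ and real matrices $J_\mu$. An equivalence is an FDE if and only if it is a BDE of every linear field $v\mapsto J_\mu^Tv$ ([1, Theorem 4], building on [14]). In the forward setting, reading $x$ means obtaining the nonzero entries of the Jacobian column $(\partial_xf_z)_{z\in X}$.

**Theorem 4.** There is an algorithm returning an admissible FDE that contains every query pair lying in some admissible FDE. It runs in time $O((s+|\mathit{Query}|)\log^3s)$, where $s=O(|X|kh^2)$ is the total size of the columns read. If every query pair lies in an admissible FDE with carrier size at most $w$, it reads at most $q2^w$ columns.

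For a continuous-time Markov chain, a column lists the transitions leaving one state. Hence two states merged by a lumping with carrier size $w$ are proved equivalent after expanding at most $2^{w+1}$ states, whatever the out-degrees.

### B. Lower bounds

One might hope to read a number of equations polynomial in $w(x,y)$. This is impossible, even with randomization and unlimited time.

**Theorem 5.** Let $C=\emptyset$ and $w\ge3$. Consider any algorithm that decides $x\sim y$ with error probability at most $1/3$. For each item below there is an instance with $w(x,y)\le w$ on which the expected number of reads is at least $L/36$:

1. $x\sim y$, the field has degree at most $h$, and $L=h^{w-2}$;
2. $x\sim y$, the field is linear, and $L=2^{\lfloor w/3\rfloor-1}$;
3. $x\not\sim y$, the field is linear with at most $\Delta$ variables per equation, and $L=\Delta^{w-2}$.

Item 2 also holds for FDE.

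For a single query pair, the second term of Theorem 3 is therefore optimal up to a constant factor. The first is optimal up to a constant factor and replacing $h+1$ by $h$. The algorithm of [1] admits no comparable bound.

**Proposition 1.** Run FindBDB on the query $(x,y)$ with $C=\emptyset$, either plainly or up to reflexivity, symmetry, transitivity or equivalence. Suppose that its first coupling is chosen as a function of $f_x$ and $f_y$. For every $n$ there is a linear field with $x\sim y$ and $w(x,y)\le5$ on which it reads at least $n$ equations.

## V. Arbitrary Constraints

Now let $C\subseteq X\times X$ be arbitrary. Admissible bisimulations and admissible equivalences then give different problems.

**Example 4.** Let $C=\{(a,b)\}$ and
$$f_x=a+z_1+\dots+z_n,\qquad f_y=b+z_1+\dots+z_n,\qquad f_a=f_b=0 .$$
If every $f_{z_i}$ is $1$, then $a$ has no possible partner in a coupling, so no admissible BDB contains $(x,y)$. If one $f_{z_j}$ is changed to $0$, then $\mathrm{id}\cup\{(x,y),(a,z_j),(z_j,b)\}$ is an admissible BDB. However, it forces $a$ and $b$ to start equal, which the constraint was meant to prevent. The example also shows that a constrained BDB query may need $n$ reads when the witness involves only five variables.

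### A. Constrained equivalences

For admissible equivalences, locality survives under all constraints. Fix a total order $\prec$ on monomials in which smaller degree comes first. Given $x\ne y$ and a bound $w\ge2$, start Algorithm 3 with $S=\{x,y\}$ and with $P$ merging only $x$ and $y$.

**Algorithm 3: Search$(S,P)$**

1. If $P\cap C\ne\emptyset$, abandon this branch.
2. If $P$ is a BDE, output $P$ and halt.
3. If $|S|=w$, abandon this branch.
4. Take the first $(a,b)\in P$ with $f_a\not\equiv_Pf_b$. Let $\mu$ be the $\prec$-largest outside part of a monomial of $(f_a-f_b)/P$.
5. For each variable $z$ of $\mu$, call Search$(S\cup\{z\},P')$ for every $P'$ obtained from $P$ by leaving $z$ alone or adding it to one class inside $S$.

The search tree may have factorial size. However, its branches must share most of their equations.

**Theorem 6.** For every $C$, Algorithm 3 finds an admissible BDE that contains $(x,y)$ and has carrier size at most $w$, whenever one exists. It runs in time $w!\,h^w\,\mathrm{poly}(w,k,h)$ and reads at most $(2(D+2)^3)^w$ distinct equations.

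The search trees for $w=2,3,\dots$ are nested. Trying these values in turn therefore finds a solution of least carrier size, with the same bound on reads. By Theorem 5, the worst-case number of reads needed is $(D+1)^{\Theta(w)}$. Polynomial time is not possible unless $\mathrm P=\mathrm{NP}$.

**Proposition 2.** Deciding whether some admissible BDE contains a given pair is NP-complete, even for linear fields with integer coefficients and $|C|=1$.

### B. Constrained bisimulations

For completeness, we also improve the bound of [1] for BDBs under arbitrary constraints. This part combines known tools: propagation along dependencies [15], reuse of flow computations [16], and the decremental flow algorithm of [17]. The lower bound adapts the reduction of [18]. Let $N=\max\{|X|,|\mathbf M_f|\}$.

**Proposition 3.** For every $C$, the specification of FindBDB can be met by a local algorithm that solves $O((|X|^2k^2+|\mathbf M_f|^2h^2)\log N)$ transportation problems. If coefficients and exponents are integers of absolute value $N^{O(1)}$, it can be implemented in time $O(N^{2+\varepsilon}(k^2+h^2))$ for every $\varepsilon>0$. Under the Strong Exponential Time Hypothesis, time $O(N^{2-\varepsilon})$ is impossible, even for $k=3$, $h=1$ and $|C|=1$.

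## VI. Conclusions and Future Work

The number of equations needed to prove a differential equivalence is single-exponential in the size of its smallest witness, and independent of the size of the system. This holds under arbitrary negative constraints. For an initial partition, it is attained in time quasi-linear in the input read.

We have not determined the exact base of the exponential. For backward equivalence with an initial partition it lies between $\max\{h,2^{1/3}\}$ and $h+1$. For forward equivalence it lies between $2^{1/3}$ and $2$. Under arbitrary constraints it lies between $D$ and $O(D^3)$. An experimental evaluation also remains to be done.

## Appendix: Proofs

**Proof of Lemma 1.** (1) A BDE $E$ remains a BDE when equations outside $\mathrm{car}(E)$ are changed. So the carrier of an admissible BDE containing $(x,y)$ is a certificate.

Conversely, let $V$ be a certificate. Give the variables outside $V$ distinct constant equations, different from all constant terms of the equations of $V$. The new field has an admissible BDE $E$ containing $(x,y)$. Merging variables preserves constant terms, so $\mathrm{car}(E)\subseteq V$. Hence $E$ is also a BDE of $f$.

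(2) Let $V$ be a certificate of size $w$. It contains $x$ and $y$, since otherwise we could make their equations equal. Suppose that $(x,y)\in E_{w-1}$. Then each of $E_0,\dots,E_{w-1}$ has between $1$ and $w-1$ classes on $V$, so $E_i|_V=E_{i+1}|_V$ for some $i\le w-2$.

Give each $z\notin V$ the equation of a member of $V$ in its $E_i$-class, or the equation $0$ if there is none. Then $E_i$ is an admissible BDE of the new field and contains $(x,y)$. This contradicts the choice of $V$. ∎

**Proof of Lemma 2.** Let $F$ be the equivalence generated by $E\cup P$. Consider a chain of nontrivial $E$-steps and $P$-steps between two members of $S$. Each $P$-step has both ends in $S$. Hence each maximal run of $E$-steps also has both ends in $S$, and these ends are related by $E|_S\subseteq P$. Therefore $F|_S=P$. Moreover, each variable outside $S\cup\mathrm{car}(E)$ is a singleton of $F$.

Since $p/P\equiv_Fp\equiv_F0$, the polynomial $p/P$ has a monomial $n\ne m$ with $n\equiv_Fm$. Suppose that no variable of $m^{\rm out}$ is in $\mathrm{car}(E)$. These variables are singletons of $F$, so $m^{\rm out}$ divides $n^{\rm out}$. Maximality of the height gives $n^{\rm out}=m^{\rm out}$. It follows that $n^{\rm in}\equiv_Fm^{\rm in}$, and so $n^{\rm in}\equiv_Pm^{\rm in}$. Both monomials are written in representatives of $P$. Hence $n=m$, a contradiction. ∎

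**Proof of Theorem 1.** (1) A class that breaks into $j$ parts contributes at most $j-1$ monomials. So at most $|S|-1$ monomials are recorded, each with at most $h$ outside variables.

(2) Initially $E|_S\subseteq P$. Suppose that this holds before a round, and that some $(u,v)\in E|_S$ has $f_u\not\equiv_Pf_v$. The first monomial $m$ on which $f_u/P$ and $f_v/P$ differ has maximal height in $(f_u-f_v)/P$. By Lemma 2, $m^{\rm out}$ contains a variable of $\mathrm{car}(E)$. In a lexicographically sorted list, the first difference of two entries is also the first difference of two neighbours between them. So this variable is added to $T$, a contradiction.

(3) By the stopping rule, $P$ is an admissible BDE with carrier in $S$. The carrier of any other such BDE misses $T$, so (2) applies to it.

*Running time.* Let $P_0,P_1,\dots$ be the successive values of $P$. A *term* is a pair $(u,m)$, where $u\in S$ and $m$ is a monomial of $f_u$. In round $i$ we keep the terms in *groups* according to $m/P_i$.

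When a class breaks, call all its parts *new* except one largest part. In round $i\ge1$, a term is *touched* if it contains a variable of a new class of $P_i$. Let $a_i$ be the number of variables in these classes plus the number of their occurrences. In round 0 all terms are touched and are grouped by sorting, and $a_0=s$. A variable lies in a new class at most $\log_2|S|$ times, so $\sum_ia_i=O(s\log s)$.

Terms in one group of round $i-1$ have the same outside part and the same total exponent on each class of $P_{i-1}$. Their groups in round $i$ are therefore determined by their total exponents on the new classes. The untouched terms of a former group stay together and keep its name. We regroup the touched terms by sorting keys that consist of the former group and the nonzero total exponents on new classes. These keys have total length $O(a_i)$ and are built from occurrence lists.

For $i\ge1$, two variables in one class of $P_i$ have equal coefficient sums on every former group. If their sums differ on an untouched group, they must also differ on a touched group of the same height. In line 3, put the touched groups first within each height. All first differences then occur at touched groups, so it suffices to sort the sparse vectors of sums on touched groups. These have $O(a_i)$ nonzero entries in total. In each affected class, the variables with zero vector are represented by one entry without being enumerated.

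A comparison costs at most a constant times one plus the length of the shorter list. Merge sort therefore takes time $O(a_i\log s)$. We split each class by moving out the variables with nonzero vector. The remaining part is enumerated only if it is new, and then it is no larger than a part that was moved. Finally, we mark one term for each recorded monomial and scan the marked terms once at the end to obtain $T$. The total time is $O(s\log^2s)$. ∎

**Proof of Lemma 3.** Let $f'$ agree with $f$ on $B_r$ and be zero elsewhere, and let $E'_i$ be its chain. We claim that $E_i$ and $E'_i$ agree on $B_j$ whenever $i+j\le r+1$. This is clear for $i=0$. For the step to $i+1$ we have $j\le r$. The equations of $B_j$ are then unchanged, and their variables lie in $B_{j+1}$, where $E_i$ and $E'_i$ agree.

For the field $f'$, no equation of $B_{r+1}$ has a variable outside $B_{r+1}$. So $r+1$ rounds of Refine$(B_{r+1})$ compute $E'_{r+1}$ on this set. Now apply the claim with $j=0$ and use Theorem 1. ∎

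**Proof of Theorem 2.** The budget eventually reaches the size of the cone, so the algorithm terminates. By Theorem 1, $P$ is an admissible BDE, and hence $P\subseteq{\sim}$.

The set $S$ stays inside the cone, since $T$ consists of variables occurring in equations of $S$. If $B$ is the cone, the call in line 4 records no outside variable. Theorem 1(2), with $E={\sim}$, then gives ${\sim}|_B\subseteq P$. If the algorithm returns in line 5, every equivalent query pair lies in $E_{r+1}$ and hence in $P$. ∎

**Proof of Theorem 3.** Let $S_0,S_1,\dots$ be the values assigned to $S$ in line 2. Let $(P_i,T_i)$ be the output of Refine$(S_i)$, and let $t_i$ be the budget at that moment. Theorem 1(1) gives $|S_i|\le q(h+1)^i$. We have $t_0=q$ and $t_{i+1}\le\max\{2t_i,2|S_{i+1}|\}$. Since $h+1\ge2$, induction yields
$$t_i\le2q(h+1)^i .$$

Let $x\sim y$ be a query pair and put $w=w(x,y)$. By Lemma 1, the pair lies in an admissible BDE $E$ whose carrier $W$ has size $w$. If $(x,y)\notin P_i$, then $W$ meets $T_i$ by Theorem 1(2), so
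$$|W\cap S_{i+1}|\ge|W\cap S_i|+1 .$$
As $|W\cap S_0|\ge2$, we have $(x,y)\in P_i$ for some $i\le w-2$, unless the algorithm has already stopped. By Theorem 1(3), the pair belongs to the relation $P$ of line 4 from budget $t_i$ onwards.

If $x\not\sim y$, then $(x,y)\notin E_{w^--1}$ by Lemma 1. This pair no longer blocks line 5 once $t\ge|B_{w^--2}|$. That happens at a budget of at most $4q\Delta^{w^--2}$.

So the final budget $t$ is at most $\max\{2q(h+1)^{w^+-2},4q\Delta^{w^--2}\}$. Only $S\cup B$ is read, and $|S\cup B|\le2t$.

In every iteration except the last, $t=|B|\le s$. Hence there are $O(\log s)$ iterations. Theorem 1 and Lemma 3 give the time bound. ∎

**Proof of Theorem 4.** For each $\mu$, introduce a variable $\tau_\mu$ with a label of its own. Define
$$g_x=\sum_\mu\tau_\mu\sum_{z\in X}J_\mu(z,x)\,z,\qquad g_{\tau_\mu}=0 .$$
The $\tau_\mu$ are singletons of every admissible equivalence. Thus the admissible BDEs of $g$, restricted to $X$, are exactly the admissible common BDEs of the fields $J_\mu^T$. These are the admissible FDEs of $f$.

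The equation $g_x$ is obtained from the column of $x$, using a search tree to name the monomials $\mu$. Run Algorithm 2 on $g$, deleting the variables $\tau_\mu$ from each set $T$. They lie in no admissible carrier, so Theorem 1(2) still holds. Each recorded monomial now contributes at most one variable. The proofs of Theorems 2 and 3 therefore apply with $h=1$. Finally, each term of $f$ contributes at most $h$ terms to the Jacobian, which gives $s=O(|X|kh^2)$. ∎

The next three proofs share a gadget. Suppose that $f_x=0$. Given linear forms $A$ and $A'$, introduce fresh variables $b,c,d$ and set
$$f_c=A,\qquad f_d=A',\qquad f_b=A+A',\qquad A\vee A':=x+b-c-d .$$
For every BDE $E$ the following hold.

- **(G1)** If $A\vee A'\equiv_E0$, then $A\equiv_E0$ or $A'\equiv_E0$. Indeed, the class of $x$ must contain $c$ or $d$.
- **(G2)** If $A\equiv_E0$, then additionally merging $c$ with $x$ and $b$ with $d$ gives a BDE under which $A\vee A'$ vanishes. This holds because $f_c-f_x=f_b-f_d=A$. The case $A'\equiv_E0$ is symmetric.

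**Proof of Theorem 5.** In each case we give a base field and $L$ variants with the opposite answer. Each variant changes one equation, and different variants change different equations.

This suffices for the following reason. Choose a variant uniformly, and run the algorithm on it and on the base field with the same random bits. Suppose that it answers correctly on the variant within $L/6$ reads. Then either it errs on the base field, or the changed equation is among its first $L/6$ reads there. The probability of this is at most $1/3+1/6$. Since it is correct with probability at least $2/3$, it makes more than $L/6$ reads with probability at least $1/6$. Some variant therefore has expected cost at least $L/36$.

(1) The variables are $x$ and the nodes of a complete $h$-ary tree of depth $w-2$ with root $y$. Put $f_x=0$. For an inner node $u$, put $f_u=\prod_z(z-x)$, where $z$ ranges over the children of $u$. Leaves have equation $1$.

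If an inner node is equivalent to $x$, then one factor of its equation vanishes, so one of its children is equivalent to $x$. No leaf is equivalent to $x$, hence $x\not\sim y$. A variant gives one leaf the equation $0$. Merging $x$ with the path from $y$ to this leaf gives a BDE with carrier size $w$.

(2) Put $r=\lfloor w/3\rfloor-1$. Let $f_x=0$ and $f_{z_j}=z_j$ for $1\le j\le2^r$. Combine the forms $z_j-x$ by a complete binary tree of gadgets, and let $f_y$ be the resulting form. By (G1), $x\sim y$ would imply $z_j\sim x$ for some $j$, which is impossible.

A variant sets one $f_{z_j}$ to $0$. Merge $z_j$ with $x$, apply (G2) along the path to the root, and merge $y$ with $x$. The resulting BDE has carrier size $3r+3\le w$. For FDE, use the linear field with the transposed matrix.

(3) Use $x$ and a complete $\Delta$-ary tree of depth $w-2$ with root $y$. The variable $x$ and the leaves have equation $\Delta x$. The equation of an inner node is the sum of its children. Merging all variables gives a BDE.

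A variant gives one leaf the equation $0$. If an inner node is equivalent to $x$, then so are all its children. Hence $x$ and the path to the changed leaf form a certificate of size $w$ for $x\not\sim y$. ∎

**Proof of Proposition 1.** Put $f_x=0$ and $f_y=x+b-c-d$. The support of every coupling of these equations contains $(c,x)$ or $(d,x)$. By symmetry, assume that the chosen one contains $(c,x)$. Complete the field by
$$f_b=f_c=z_1-x,\qquad f_d=0,\qquad f_{z_i}=z_{i+1}-x\ \ (i<n),\qquad f_{z_n}=0 .$$
The classes $\{x,y,d\}$ and $\{b,c\}$ give a BDE, so $w(x,y)\le5$.

All equations are linear with coefficient sum zero. Thus every coupling problem is feasible, and FindBDB never discards a pair. The equivalence closure of its output is therefore a BDE containing $(c,x)$. This forces it to contain $(z_1,x),\dots,(z_n,x)$ in turn. So every $z_i$ occurs in a pair of the output, and its equation has been read. ∎

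**Proof of Theorem 6.** *Correctness and time.* Every output has the required properties. Conversely, let $E$ be a solution. The root satisfies $S\subseteq\mathrm{car}(E)$ and $P=E|_S$. Suppose that a node has these two properties and that its $P$ is not a BDE. By Lemma 2, its monomial $\mu$ contains a variable of $\mathrm{car}(E)\setminus S$. So $|S|<w$, and some child has the same two properties. Hence the search succeeds.

Call $|S|$ the *level* of a node. A node of level $i$ has at most $i-1$ classes inside $S$, and so at most $hi$ children. The tree therefore has at most $w!\,h^w$ nodes, each of cost $\mathrm{poly}(w,k,h)$.

*Subspaces.* To a node $\nu=(S,P)$ associate the linear space
$$\Lambda_\nu=\{(v,\gamma)\in\mathbb R^X\times\mathbb R^X\mid v_a=v_b\text{ for }(a,b)\in P,\ \ \gamma_a=0\text{ for }a\in S\}.$$
Its codimension is at most $2w-1$, and the space of a child is contained in that of its parent. For a monomial $\mu=\prod_zz^{e_z}$, define
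$$\Theta_\mu p=\Big(\prod_z\gamma_z^{e_z}\Big)\cdot\Big(\prod_z\partial_z^{e_z}\Big)p(v).$$
If $p$ has degree at most $D$, then so has $\Theta_\mu p$.

For a node $\nu$ with children, let $p_\nu=f_a-f_b$ and $\mu_\nu$ be the choices of line 4. We claim that
$$\Theta_\mu p_\nu|_{\Lambda_\nu}=0\ \text{ for all }\mu\succ\mu_\nu,\qquad \Theta_{\mu_\nu}p_\nu|_{\Lambda_\nu}\ne0. \tag{1}$$
If $\mu$ contains a variable of $S$, the first factor of $\Theta_\mu p_\nu$ vanishes on $\Lambda_\nu$. Otherwise that factor is nonzero on $\Lambda_\nu$, and the differentiation commutes with merging by $P$. The restriction is then nonzero exactly when $\mu$ divides the outside part of some monomial of $p_\nu/P$. This holds for $\mu=\mu_\nu$ and fails for $\mu\succ\mu_\nu$, which proves (1).

*Reduction to $2w$ dimensions.* We choose a linear map $\varphi\colon\mathbb R^{2w}\to\mathbb R^X\times\mathbb R^X$ such that $(\Theta_{\mu_\nu}p_\nu)\circ\varphi$ is not identically zero on $Y_\nu:=\varphi^{-1}(\Lambda_\nu)$, for every node $\nu$ with children.

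To see that such a map exists, write $\Lambda_\nu=\ker A$, where $A$ has $c\le2w-1$ independent rows. Let $\Phi$ consist of the first $c$ columns of $\varphi$, and let $\varphi_0$ be the next column. When $A\Phi$ is invertible, the point
$$\varphi_0-\Phi(A\Phi)^{-1}A\varphi_0$$
lies in $\Lambda_\nu$ and in the image of $\varphi$. The value of $\Theta_{\mu_\nu}p_\nu$ at this point is a rational function of $\varphi$. It is nonzero by (1), because $\varphi_0$ can be any point of $\Lambda_\nu$. There are finitely many nodes, so some $\varphi$ makes all these functions defined and nonzero.

*Counting dimensions.* For $Y\subseteq\mathbb R^{2w}$, let $H_j(Y)$ be the dimension of the space of functions on $Y$ given by polynomials of degree at most $j$. It is monotone in $j$ and $Y$, subadditive under unions, and at least 1 for nonempty $Y$.

Let $Y_u^i$ be the union of the $Y_\nu$ over the nodes of level $i$ whose set $S$ contains $u$. Let $Z_\mu^i$ be the union of the $Y_\nu$ over the nodes of level $i$ that have children and satisfy $\mu_\nu=\mu$. We claim that
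$$\sum_\mu H_j(Z_\mu^i)\le\sum_uH_{j+D}(Y_u^i). \tag{2}$$
For each $\mu$, choose a space $G_\mu$ of polynomials of degree at most $j$ that has dimension $H_j(Z^i_\mu)$ and restricts injectively to $Z_\mu^i$. It suffices to show that the linear map
$$(g_\mu)_\mu\ \longmapsto\ \Big(\sum_\mu g_\mu\cdot\big((\Theta_\mu f_u)\circ\varphi\big)\Big|_{Y_u^i}\Big)_u$$
is injective on $\bigoplus_\mu G_\mu$.

Given a nonzero tuple, let $\mu$ be $\prec$-least with $g_\mu\ne0$. There is a node $\nu$ of level $i$ with $\mu_\nu=\mu$ such that $g_\mu$ is nonzero on $Y_\nu$. Write $p_\nu=f_a-f_b$. Since $Y_\nu\subseteq Y_a^i\cap Y_b^i$, we may subtract component $b$ of the image from component $a$ on $Y_\nu$. By (1), the result is $g_\mu\cdot((\Theta_\mu p_\nu)\circ\varphi)$. This is a product of two nonzero polynomials on the linear space $Y_\nu$, so it is nonzero. This proves (2).

*The number of reads.* Put $\sigma_i=\sum_uH_{(w-i)D}(Y_u^i)$. Every $Y_\nu$ contains the origin, so at most $\sigma_i$ variables occur in the sets $S$ of level $i$. By line 5, $Y_u^{i+1}$ is contained in the union of $Y_u^i$ and those $Z_\mu^i$ for which $u$ occurs in $\mu$. Each such $\mu$ has at most $D$ variables, so (2) gives $\sigma_{i+1}\le(D+1)\sigma_i$. Also $\sigma_2\le2\binom{(D+2)w}{2w}$. The number of equations read is therefore at most
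$$\sum_{i=2}^w\sigma_i\le4(D+1)^{w-2}\Big(\frac{e(D+2)}2\Big)^{2w}\le\big(2(D+2)^3\big)^w .\qquad∎$$

**Proof of Proposition 2.** An equivalence can be guessed and checked in polynomial time. For hardness, take a 3-CNF formula over $u_1,\dots,u_n$. Give $x,t,t',u_1,\dots,u_n$ the equation $0$, and let $C=\{(t,t')\}$. Represent the literal $u_i$ by the form $u_i-t$ and its negation by $u_i-t'$. Combine the literals of clause $j$ with two gadgets into a form $K_j$. Put $f_y=\sum_j3^jK_j$.

Given a satisfying assignment, merge the true variables with $t$ and the false ones with $t'$. Apply (G2) in each clause, and then merge $y$ with $x$. This gives an admissible BDE.

Conversely, let an admissible BDE $E$ contain $(x,y)$. Then $\sum_j3^j(K_j/E)=0$. All coefficients of each $K_j/E$ lie in $\{-2,\dots,2\}$, so considering the lowest power of 3 shows that every $K_j/E$ is zero. By (G1), each clause has a literal whose form vanishes. Since $(t,t')\notin E$, setting $u_i$ true exactly when $(u_i,t)\in E$ satisfies the formula. ∎

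**Proof of Proposition 3.** Let $I=\mathrm{id}$ if $C\cap\mathrm{id}=\emptyset$, and let $I=\emptyset$ otherwise. For $V\subseteq X$, define two relations:

- $R^-(V)$ is the greatest $R\subseteq(V\times V)\setminus C$ with $R\subseteq\mathcal B(R\cup I)$;
- $R^+(V)$ is the greatest admissible $R$ with $R\cap(V\times V)\subseteq\mathcal B(R)$.

Both depend only on the equations of $V$. The relation $R^-(V)\cup I$ is an admissible BDB, and $\mathrm{gfp}(\mathcal B_C)\subseteq R^+(V)$. If $V$ is the cone, then $R^-(V)$ and $R^+(V)$ agree on $V\times V$. So we let $V$ run through breadth-first prefixes of doubling size, and return $R^-(V)\cup I$ as soon as the two relations agree on *Query*.

To compute either relation, start with all pairs in $(V\times V)\setminus C$ and all pairs of monomials from the equations of $V$. Pairs of variables outside $V\times V$ have a fixed status. Each starting pair has a transportation problem with $O(k^2)$ or $O(h^2)$ edges, respectively, and these edges are pairs of the other kind. Delete a pair when its problem becomes infeasible. Retest a problem only when one of its edges is deleted, using reverse lists to find it. This computes the greatest fixed point, with the stated number of tests over the $O(\log N)$ prefixes.

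For integer data we use the following consequence of the main theorem of [17]. In a network with $m$ edges, whose integer capacities and demands are bounded by $m^{O(1)}$, the existence of a feasible flow can be maintained deterministically under edge deletions in total time $m^{1+o(1)}$. Pad each network with $\lceil N^{\varepsilon/2}\rceil$ dummy edges, so that its numbers are polynomial in its size. There are $O(N^2)$ networks per prefix, and $k,h\le N$. The time bound follows.

For the lower bound, the hypothesis rules out time $O(n^{2-\varepsilon})$ for deciding whether two deterministic $n$-state automata over $\{0,1\}$ accept a common word ([19, Theorem 7.21]; see [18, Section 2]). Given two such automata, put
$$f_u=\delta(u,0)+\delta(u,1)^2+o(u)^3$$
for each state $u$, where $\delta$ is the transition function. Here $o(u)=t$ for accepting states of the first automaton, $o(u)=t'$ for accepting states of the second, and $o(u)=z$ otherwise. Let $f_t=f_{t'}=f_z=0$ and $C=\{(t,t')\}$.

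Only monomials of equal degree can be coupled. So a pair of states lies in $\mathcal B(R)$ exactly when $R$ contains both its successor pairs and its pair of $o$-values. The pair of initial states therefore lies in $\mathrm{gfp}(\mathcal B_C)$ if and only if the automata accept no common word. Since $N=O(n)$, the claim follows. ∎
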